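\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Cent}{\operatorname{Cent}}
\newcommand{\ez}{\mathfrak{e}_{z}}

\begin{document}

\title{On fundamental norms in real twisted endoscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shelstad's criterion for the geometric transfer
factors of real twisted endoscopy to be nonzero at some pair of fundamental
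elements. The proof compares two Borel subgroups and makes no use of
splittings or Galois cohomology. It treats the quasi-split group and all its
inner forms at once. It also shows that the original definition of
fundamental endoscopic data needs one correction: the torus in it must lie in
a fundamental Borel pair preserved by the twisting automorphism. Without this
requirement the criterion fails for base change of $GL(2)$. The formulation in
terms of fundamental splittings is recovered as a corollary.
\end{abstract}

\tableofcontents

\section{\textbf{Introduction}}

Our purpose is to simplify the proof of a theorem of Shelstad
\cite[Theorem 3.12]{Sh14} on the norm correspondence for real groups. Let
$(G,\theta,\eta)$ be an inner form of a quasi-split pair $(G^*,\theta^*)$, let
$\ez$ be supplemented endoscopic data, and let $\Delta$ be the
Kottwitz-Shelstad transfer factor \cite{KS99}. The question is whether
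$\Delta(\gamma_1,\delta)\neq0$ for some fundamental $\gamma_1$ and some
$\theta$-fundamental $\delta$. The theorem has two parts. For $G^*$ itself the
answer is yes exactly when the triple $(G^*,\theta^*,\ez)$ is fundamental. For
an inner form, given that the triple is fundamental, the answer is yes exactly
when $G(\R)$ has a $\theta$-fundamental element.

The argument of \cite{Sh14} first brings $\theta$ to a normal form. It
develops fundamental splittings, and produces a $\theta^*$-stable splitting of
Whittaker type by passing to the fixed points of $\theta^*$ and using the
Tate-Nakayama isomorphism. It then matches this splitting with one for $G$, and
computes norms relative to the two. We will need none of these steps. The inner
twist provides an element $u$ of $G^*$, and both directions of the theorem
come from asking whether $u$ lies in a given maximal torus $T$. Lemma
\ref{borel} says that this happens exactly when a certain Borel pair is
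fundamental. Lemma \ref{rational} says that it happens exactly when a certain
element of the endoscopic group is rational. Each takes a few lines.

One definition requires care. In \cite[Section 3.3]{Sh14} the triple is called
fundamental if a fundamental torus of the endoscopic group is a norm group for
a $\theta^*$-admissible fundamental torus $T$ of $G^*$. The proof of Lemma 3.3
there uses more, namely that $T$ belongs to a \textit{$\theta^*$-stable
fundamental pair}. This is automatic when $G^*$ is cuspidal or $\theta^*=1$, but
not in general. With the literal wording, both parts of the theorem are false;
see Section 4.3. We therefore include the requirement in the definition.
Nothing is lost by doing so, since we prove that it is necessary for the
existence of $(\gamma_1,\delta)$, on any inner form.

The ingredients have earlier sources. The cocycle identity (\ref{galois}) is
Lemma 3.1.A of \cite{KS99}, and the centralizer argument in Lemma
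\ref{rational} is that of Lemma 4.4.A there. A closely related calculation with
Borel pairs in a twisted space is in Waldspurger's \cite[Section 1.3]{Wa14}.
The idea of moving the inner twist until $u$ lies in a fundamental torus is in
\cite[Section 2.4]{Sh14}, where it is carried out with splittings. More
recently Kaletha and Mezo \cite{KM26} have studied admissible elliptic tori and
norms of elliptic elements for disconnected groups with discrete series. What
we add is the observation that Borel pairs alone prove the criterion in both
directions, for all $G$, together with the corrected hypothesis.

Part 2 has the definitions and Part 3 has the whole proof. Part 4 is not needed
for the theorem. It recovers the criterion by splittings
\cite[Lemma 2.5]{Sh14}, treats elliptic data, and gives the example just
mentioned. We do not discuss the spectral results of \cite{Sh14}. Numbering and
wording from that paper refer to the arXiv version.

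\section{\textbf{Inner forms and norms}}

We identify an algebraic group with its complex points and write $\sigma$ for
complex conjugation.

\subsection{Pairs and inner forms}

A \textit{pair} $(B,T)$ in a connected reductive group over $\R$ consists of a
Borel subgroup $B$ and a maximal torus $T\subseteq B$. A maximal torus over
$\R$ is \textit{fundamental} if $\sigma$ fixes none of its roots. A pair is
\textit{fundamental} if $T$ is fundamental and $-\sigma$ preserves the roots of
$T$ in $B$. Equivalently,
\[
B\cap\sigma(B)=T .
\]

Let $G^*$ be connected, reductive and quasi-split over $\R$, and let $\theta^*$
be an $\R$-automorphism of finite order preserving an $\R$-splitting $spl^*$.
An \textit{inner form} $(G,\theta,\eta)$ of $(G^*,\theta^*)$ consists of a
group $G$ over $\R$, an $\R$-automorphism $\theta$ of $G$, and an isomorphism
$\eta:G\to G^*$, such that
\begin{equation}\label{twist}
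\eta\circ\sigma=\Int(u)\circ\sigma\circ\eta,\qquad
\theta^*=\Int(g_\theta)\circ\eta\circ\theta\circ\eta^{-1}
\end{equation}
for some $u,g_\theta\in G^*$. We fix $u$ and $g_\theta$; any choice is allowed.
For $(G^*,\theta^*)$ itself we take $\eta=\mathrm{id}$ and $u=g_\theta=1$.

An element $\delta\in G(\R)$ is \textit{$\theta$-fundamental} if
$\Int(\delta)\circ\theta$ preserves a fundamental pair. An element
$\delta\in G$ is \textit{strongly $\theta$-regular} if
$\Int(\delta)\circ\theta$ preserves some pair and its group of fixed points
$\Cent_\theta(\delta,G)$ is abelian.

As in \cite[Section 3.1]{KS99}, set
\[
m(\delta)=\eta(\delta)g_\theta^{-1},\qquad
z_\sigma=g_\theta\,u\,\sigma(g_\theta)^{-1}\,\theta^*(u)^{-1}.
\]
Then $z_\sigma$ is central, because $\Int(g_\theta^{-1})\circ\theta^*$ and
$\Int(u)\circ\sigma$ are the transports by $\eta$ of the commuting maps
$\theta$ and $\sigma$. Substitution in (\ref{twist}) gives
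\begin{equation}\label{transport}
\eta\circ(\Int(\delta)\circ\theta)\circ\eta^{-1}=\Int(m(\delta))\circ\theta^*
\qquad(\delta\in G)
\end{equation}
and
\begin{equation}\label{galois}
u\,\sigma(m(\delta))\,\theta^*(u)^{-1}=z_\sigma\,m(\delta)
\qquad(\delta\in G(\R)).
\end{equation}
Indeed, the left side of (\ref{galois}) is
$\eta(\delta)\,u\,\sigma(g_\theta)^{-1}\theta^*(u)^{-1}=m(\delta)z_\sigma$. By
(\ref{transport}), $\delta$ is strongly $\theta$-regular if and only if
$m(\delta)$ is strongly $\theta^*$-regular.

For $g\in G^*$ we may replace $\eta,u,g_\theta$ by
\[
\Int(g)\circ\eta,\qquad g\,u\,\sigma(g)^{-1},\qquad
\theta^*(g)\,g_\theta\,g^{-1}.
\]
This preserves (\ref{twist}), leaves $z_\sigma$ unchanged, and replaces
$m(\delta)$ by $g\,m(\delta)\,\theta^*(g)^{-1}$. We call this \textit{moving
the twist}.

\subsection{Norm correspondence}

Let $\ez$ consist of endoscopic data $(H,\mathcal{H},s)$ for $(G^*,\theta^*)$,
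with any twisting character, and a $z$-pair with $z$-extension $H_1\to H$. We
recall the standard facts on which the definition of norms rests; see
\cite[Theorem 1.1.A, Sections 3.3 and 5.1]{KS99} and also
\cite[Sections 1.3 and 1.7]{Wa14}. They hold over any local field of
characteristic zero and do not involve fundamental tori.

(N1) A $\theta^*$-stable pair $(B,T)$ in $G^*$ and a pair $(B_H,T_H)$ in $H$
determine a surjection $N:T\to T_H$, dual to an inclusion of maximal tori of
$H^\vee$ and $G^\vee$. Its kernel is $\{t\theta^*(t)^{-1}:t\in T\}$. Its
restriction to the center of $G^*$ is independent of the pairs and has values
in the center of $H$; we write it as $z\mapsto\overline{z}$. We call $N$
\textit{admissible} if $T$, $T_H$ and $N$ are defined over $\R$. Every maximal
torus over $\R$ in $H$ is the target of an admissible $N$.

(N2) Let $(B,T)$ be $\theta^*$-stable. The strongly $\theta^*$-regular elements
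of $T$ contain a nonempty Zariski-open subset of $T$. If $\delta^*\in T$ is
strongly $\theta^*$-regular, then
$\Cent_{\theta^*}(\delta^*,G^*)=T^{\theta^*}$, every pair preserved by
$\Int(\delta^*)\circ\theta^*$ has $T$ as its torus, and
$\Cent(N\delta^*,H)=T_H$.

Norms lie over the set
\[
H(\R)^\dag=\{\gamma\in H:\sigma(\gamma)=\overline{z}_\sigma\gamma\},
\]
which is empty or a coset of $H(\R)$. In the latter case one fixes a coset
$H_1(\R)^\dag$ of $H_1(\R)$ mapping onto it \cite[Section 5.4]{KS99}. This is
possible because $H_1(\R)\to H(\R)$ is surjective. If $\overline{z}_\sigma=1$
one takes $H_1(\R)^\dag=H_1(\R)$. If $H(\R)^\dag$ is empty there are no norms.

Let $\delta\in G(\R)$ be strongly $\theta$-regular, and let
$\gamma_1\in H_1(\R)^\dag$ have image $\gamma$ in $H$. Then $\gamma_1$ is a
\textit{norm} of $\delta$ if there are an admissible $N:T\to T_H$ and
$g\in G^*$ such that
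\begin{equation}\label{norm}
\delta^*=g\,m(\delta)\,\theta^*(g)^{-1}\in T,\qquad N\delta^*=\gamma .
\end{equation}
The condition may be tested with any admissible $N$ whose target contains
$\gamma$, and it is unaffected by moving the twist. We call the norm $\gamma_1$
\textit{fundamental} if its centralizer in $H_1$ is a fundamental torus. By
(N2) this means that $T_H$ is fundamental. Of the transfer factor we need only
that, by construction,
\[
\Delta(\gamma_1,\delta)\neq0\iff\gamma_1\text{ is a norm of }\delta .
\]

\subsection{Fundamental triples}

\begin{definition}\label{fund}
The triple $(G^*,\theta^*,\ez)$ is \textbf{fundamental} if there is an
admissible $N:T\to T_H$ such that $T_H$ is fundamental and $T$ belongs to a
$\theta^*$-stable fundamental pair.
\end{definition}

\begin{remark}
The wording in \cite{Sh14} asks only that $T_H$ and $T$ be fundamental. If
$G^*$ is cuspidal the two conditions agree, since $\sigma$ then acts as $-1$ on
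the roots of a fundamental $T$ and every pair containing $T$ is fundamental.
They also agree if $\theta^*=1$. In that case no root of a fundamental $T$
vanishes on all the cocharacters $\lambda$ with $\sigma\lambda=-\lambda$, so
one such $\lambda$ is regular and defines a fundamental pair.
\end{remark}

\section{\textbf{Norms of fundamental elements}}

\subsection{Two tests for $u$ to lie in $T$}

\begin{lemma}\label{borel}
Suppose that $\eta$ carries a fundamental pair $(B',T')$ in $G$ to $(B,T)$,
and that $T$ is defined over $\R$. Then $(B,T)$ is fundamental if and only if
$u\in T$.
\end{lemma}

\begin{proof}
Apply $\eta$ to the equations $\sigma(T')=T'$ and $B'\cap\sigma(B')=T'$. By
(\ref{twist}) we obtain
\[
uTu^{-1}=T,\qquad B\cap u\,\sigma(B)\,u^{-1}=T .
\]
So $u\,\sigma(B)\,u^{-1}$ is the Borel subgroup opposite to $B$ relative to
$T$. Hence $(B,T)$ is fundamental if and only if $u$ normalizes $\sigma(B)$.
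Since $u$ normalizes $T$, this says that $u\in T$.
\end{proof}

\begin{lemma}\label{rational}
Let $N:T\to T_H$ be admissible. Suppose that $\delta\in G(\R)$ is strongly
$\theta$-regular and that $\delta^*=m(\delta)$ lies in $T$. Then
$N\delta^*\in H(\R)^\dag$ if and only if $u\in T$.
\end{lemma}

\begin{proof}
By (N1), $N\delta^*\in H(\R)^\dag$ if and only if the equation
\[
\sigma(\delta^*)=z_\sigma\,x\,\delta^*\,\theta^*(x)^{-1}
\]
has a solution $x$ in $T$. By (\ref{galois}), $x=u^{-1}$ is a solution in
$G^*$. The set of all solutions in $G^*$ is therefore
$u^{-1}\Cent_{\theta^*}(\delta^*,G^*)$, which is $u^{-1}T^{\theta^*}$ by (N2).
This set meets $T$ if and only if $u\in T$.
\end{proof}

\subsection{Nonvanishing of geometric transfer factors}

\begin{theorem}\label{main}
Let $(G,\theta,\eta)$ be an inner form of $(G^*,\theta^*)$. There exist
fundamental $\gamma_1$ and $\theta$-fundamental $\delta$ with
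$\Delta(\gamma_1,\delta)\neq0$ if and only if $(G^*,\theta^*,\ez)$ is
fundamental and $G(\R)$ contains a $\theta$-fundamental element. In particular:

(i) for $(G^*,\theta^*)$ itself, such $\gamma_1,\delta$ exist if and only if
the triple is fundamental;

(ii) if the triple is fundamental, such $\gamma_1,\delta$ exist for
$(G,\theta,\eta)$ if and only if $G(\R)$ contains a $\theta$-fundamental
element.
\end{theorem}

\begin{proof}
Suppose that $N:T\to T_H$ and a $\theta^*$-stable fundamental pair $(B,T)$ are
as in Definition \ref{fund}. Suppose also that $\delta_0\in G(\R)$ and that
$\Int(\delta_0)\circ\theta$ preserves a fundamental pair $(B',T')$. Move the
twist so that $\eta$ carries $(B',T')$ to $(B,T)$. Then $u\in T$ by Lemma
\ref{borel}. By (\ref{transport}), $\Int(m(\delta_0))\circ\theta^*$ preserves
$(B,T)$. So does $\theta^*$, and hence $m(\delta_0)\in T$. Thus
\[
t\mapsto m(t\delta_0)=\eta(t)\,m(\delta_0)
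\]
is an isomorphism of varieties $T'\to T$. Since $T'(\R)$ is Zariski-dense in
$T'$, (N2) provides $t\in T'(\R)$ for which $\delta=t\delta_0$ is strongly
$\theta$-regular. This $\delta$ is $\theta$-fundamental, with the same pair
$(B',T')$. By Lemma \ref{rational}, $N(m(\delta))\in H(\R)^\dag$. Any lift of
it to $H_1(\R)^\dag$ is a fundamental norm of $\delta$.

Conversely, suppose that $\gamma_1$ is a fundamental norm of $\delta$ and that
$\Int(\delta)\circ\theta$ preserves a fundamental pair $(B',T')$. We need only
show that the triple is fundamental. Take $N:T\to T_H$ as in (\ref{norm}), so
that $T_H$ is fundamental, and move the twist so that $\delta^*=m(\delta)$.
Then $u\in T$ by Lemma \ref{rational}. By (\ref{transport}) the pair
$\eta(B',T')$ is preserved by $\Int(\delta^*)\circ\theta^*$, so by (N2) it has
the form $(B,T)$. It is $\theta^*$-stable because $\delta^*\in T$, and it is
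fundamental by Lemma \ref{borel}. This proves the first assertion.

Now (ii) is immediate. So is (i), because the identity element of $G^*(\R)$ is
$\theta^*$-fundamental when the triple is fundamental.
\end{proof}

\section{\textbf{Complements}}

\subsection{Fundamental splittings}

Let $(B,T)$ be a fundamental pair. Then $\alpha\mapsto\alpha'=-\sigma\alpha$ is
an involution of the simple roots. Given a splitting $(B,T,\{X_\alpha\})$,
define the root vector $X_{-\alpha}$ by $[X_\alpha,X_{-\alpha}]=H_\alpha$, the
coroot, and write
\[
\sigma X_\alpha=a_\alpha X_{-\alpha'} .
\]
Following \cite{Sh14}, the splitting is \textit{fundamental} if $a_\alpha=1$
when $\alpha'\neq\alpha$ and $a_\alpha=\pm1$ when $\alpha'=\alpha$. It is
\textit{of Whittaker type} if all $a_\alpha$ equal $1$. The next lemma and its
argument are from \cite[Lemma 2.2]{Sh14}; we include them for completeness.

\begin{lemma}\label{rigid}
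A fundamental pair $(B,T)$ extends to a fundamental splitting, and any two
extensions are conjugate under $T(\R)$.
\end{lemma}

\begin{proof}
Start with any splitting. From $\sigma H_\alpha=-H_{\alpha'}$ we get
$\sigma X_{-\alpha}=a_\alpha^{-1}X_{\alpha'}$, and then $\sigma^2=1$ gives
$a_{\alpha'}=\overline{a_\alpha}$. Multiplying each $X_\alpha$ by a scalar
$t_\alpha$ multiplies $a_\alpha$ by $\overline{t_\alpha}\,t_{\alpha'}$. So a
fundamental extension exists, and two of them differ by an element
$(t_\alpha)$ of $T_{ad}$ with $\overline{t_\alpha}\,t_{\alpha'}=1$ for all
$\alpha$. These equations define $T_{ad}(\R)$ and show that it is a product of
circles and copies of $\C^\times$. It is thus connected, and the open map
$T(\R)\to T_{ad}(\R)$ is surjective.
\end{proof}

A $\theta^*$-stable splitting of Whittaker type can be written down from two
classical tools, the principal $SL(2)$ and the Cayley transform.

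\begin{lemma}\label{whit}
$G^*$ has a $\theta^*$-stable fundamental splitting $spl_{Wh}$ of Whittaker
type.
\end{lemma}

\begin{proof}
Let $spl^*=(B^*,T^*,\{X_\alpha\})$ and let $w_0$ be the longest element of the
Weyl group. Write the sum of the positive coroots as $h=\sum c_\alpha H_\alpha$,
with $\alpha$ simple. The $c_\alpha$ are positive, and invariant under
$\sigma$, $\theta^*$ and $-w_0$. Then
\[
e=\sum\sqrt{c_\alpha}\,X_\alpha,\qquad h,\qquad
f=\sum\sqrt{c_\alpha}\,X_{-\alpha}
\]
form an $\mathfrak{sl}_2$-triple fixed by $\sigma$ and $\theta^*$. Let
$\phi:SL(2)\to G^*$ be the corresponding homomorphism, and set
\[
x=\phi\left(\frac{1}{\sqrt2}\begin{pmatrix}1&-i\\-i&1\end{pmatrix}\right),
\qquad
n=x^{-1}\sigma(x)=\phi\begin{pmatrix}0&i\\i&0\end{pmatrix}.
\]
We have $\Ad(n)h=-h$, so $n$ normalizes $T^*$ and represents $w_0$. Also
$\Ad(n)e=f$, so $\Ad(n)X_\alpha=X_{w_0\alpha}$ for simple $\alpha$. It follows
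that $\Int(x)(B^*,T^*)$ is a fundamental pair and that
\[
\sigma(\Ad(x)X_\alpha)=\Ad(x)X_{w_0\sigma\alpha}.
\]
Thus $spl_{Wh}=\Int(x)\,spl^*$ is of Whittaker type. It is $\theta^*$-stable
because $\theta^*(x)=x$.
\end{proof}

\begin{corollary}
$G(\R)$ contains a $\theta$-fundamental element if and only if there is
$g_\R\in G(\R)$ such that $\theta_f=\Int(g_\R)\circ\theta$ preserves a
fundamental splitting. In that case we may move the twist so that $\eta$
carries this splitting to $spl_{Wh}$ and $\theta_f$ to $\theta^*$.
\end{corollary}

\begin{proof}
Any such $g_\R$ is $\theta$-fundamental. Conversely, let $\delta\in G(\R)$ be
such that $\Int(\delta)\circ\theta$ preserves a fundamental pair $(B',T')$.
This automorphism is defined over $\R$, so it carries a fundamental splitting
extending the pair to another one. By Lemma \ref{rigid} we may take
$g_\R=t\delta$ for some $t\in T'(\R)$. Move the twist so that $\eta$ carries
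the splitting to $spl_{Wh}$. Then $\eta\circ\theta_f\circ\eta^{-1}$ and
$\theta^*$ preserve the same splitting and differ by an inner automorphism, so
they are equal.
\end{proof}

With this $\eta$ one may choose $g_\theta=\eta(g_\R)$. Then
$z_\sigma=u\,\theta^*(u)^{-1}$, and $u$ lies in the torus of $spl_{Wh}$ by
Lemma \ref{borel}. Hence $\overline{z}_\sigma=1$ by (N1), and norms lie in
$H_1(\R)$ itself. This is the normalization used in \cite[Section 3.2]{Sh14}.
Theorem \ref{main} applies to it, since $g_\theta$ was arbitrary.

\subsection{Elliptic endoscopic data}

Recall that the data are \textit{elliptic} if the identity component of the
Galois invariants in the center of $H^\vee$ is central in $G^\vee$.

\begin{lemma}
If the endoscopic data are elliptic and $H$ is cuspidal, then
$(G^*,\theta^*,\ez)$ is fundamental.
\end{lemma}

\begin{proof}
Let $T_H$ be an elliptic maximal torus of $H$. Take an admissible
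$N:T\to T_H$ and a $\theta^*$-stable pair $(B,T)$, and let $\rho$ be the sum of
the roots of $T$ in $B$. The character $\chi=\rho+\sigma\rho$ is fixed by
$\theta^*$ and $\sigma$, so $\chi=\chi_H\circ N$ with $\chi_H$ fixed by
$\sigma$. Since $\sigma$ acts as $-1$ on the coroots of $T_H$, they are
orthogonal to $\chi_H$. Thus $\chi_H$ is a Galois-invariant cocharacter of the
center of $H^\vee$. By ellipticity it is central in $G^\vee$, that is, $\chi$
is orthogonal to the coroots of $T$. But $\chi$ is a sum of roots, so $\chi=0$.
Hence $\sigma\rho=-\rho$ and $(B,T)$ is fundamental.
\end{proof}

In cuspidal groups the fundamental tori are the elliptic ones, and one says
$\theta$-elliptic for $\theta$-fundamental. Theorem \ref{main} now gives the
following form of \cite[Corollary 3.13]{Sh14}.

\begin{corollary}
Suppose that $G^*$ and $H$ are cuspidal and that the data are elliptic. There
exist elliptic $\gamma_1$ and $\theta$-elliptic $\delta$ with
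$\Delta(\gamma_1,\delta)\neq0$ if and only if $G(\R)$ contains a
$\theta$-elliptic element. They always exist for $(G^*,\theta^*)$.
\end{corollary}

Cuspidality of $H$ is clearly necessary for an elliptic $\gamma_1$ to exist.
Contrary to \cite[Lemma 3.8(ii)]{Sh14}, it does not follow from the other
hypotheses: the noncuspidal group $SO(3,1)$ is an elliptic endoscopic group for
the split group $Sp(4)$.

\subsection{Example: base change for $GL(2)$}

We finish by showing that Definition \ref{fund} cannot be replaced by the
condition that $T$ and $T_H$ are fundamental. Let
$G=G^*=\operatorname{Res}_{\C/\R}GL(2)$, viewed as $GL(2)\times GL(2)$ with
\[
\sigma(x,y)=(\overline{y},\overline{x}),\qquad\theta^*(x,y)=(y,x),
\]
and take the twisting character to be trivial. Let $s=(d,d)\in G^\vee$, where
$d=\operatorname{diag}(1,i)$. The twisted centralizer $H^\vee$ of $s$ consists
of the $(x,x)$ with $x$ diagonal. With $\mathcal{H}=H^\vee\times W_\R$ we obtain
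endoscopic data for which $H=H_1$ is the split diagonal torus of $GL(2)$.

Let $T$ be the diagonal torus of $G^*$. The map $N:T\to H$ given by
$N(x,y)=xy$ is admissible. The torus $H$ is fundamental in itself, and $T$ is
fundamental because $\sigma$ exchanges the two factors. So the literal
condition of \cite{Sh14} holds.

A Borel subgroup $B$ of $G^*$ is given by two lines $(L_1,L_2)$ in $\C^2$, and
$\sigma(B)$ is then given by $(\overline{L}_2,\overline{L}_1)$. Taking
$L_1=L_2$ nonreal shows that the identity element is $\theta^*$-fundamental.
With the literal condition, each part of the theorem would therefore provide a
$\theta^*$-fundamental element having a norm. We check directly that there is
none.

Suppose that $\delta=(x,\overline{x})$ has a norm $\gamma\in H(\R)$. Then
$\delta$ is $\theta^*$-conjugate to $(\gamma,1)$, so $A=x\overline{x}$ is
conjugate to $\gamma$. The twisted centralizer of $(\gamma,1)$ is isomorphic to
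the centralizer of $\gamma$ in $GL(2)$ and is abelian. Hence the eigenvalues of
$A$ are real and distinct. Now let $B$ be preserved by
$\Int(\delta)\circ\theta^*$, so that $L_1=xL_2$ and $L_2=\overline{x}L_1$. Then
$L_1=\C v$ with $Av=\lambda v$ and $\lambda$ real. The line $\overline{L}_2$ is
spanned by $x\overline{v}$, and
\[
A\,x\overline{v}=x\,\overline{Av}=\lambda\,x\overline{v}.
\]
Thus $\overline{L}_2=L_1$, that is, $\sigma(B)=B$. So $B$ is not part of a
fundamental pair, and $\delta$ is not $\theta^*$-fundamental.

\end{document}
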